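\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathtt{V}}
\newcommand{\sE}{\mathtt{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ie}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\oline}{\overline}
\newcommand{\nin}{\noindent}
\newcommand{\temp}{\mathrm{temp}}
\renewcommand{\phi}{\varphi}
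\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spann}{span}

\begin{document}

\title{A short proof of the Construction Theorem\\ for nets on crowned Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belti\c t\u a and Neeb showed that boundary values of orbit maps on a crown
domain of a Lie group generate a net of real subspaces with the
Reeh--Schlieder and Bisognano--Wichmann properties. We give a short,
self-contained proof of their theorem in its full generality. Both properties
are read off from one formula for the action of $\Delta^{1/4}$ on the
generators of the net. The formula follows from the identity theorem and the
spectral theorem; hyperfunction vectors and KMS conditions for distribution
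vectors are not needed. The argument also applies to a canonical wedge region
that contains the original one.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A closed real subspace $\sH$ of a complex Hilbert space $\cH$ is {\it cyclic}
if $\sH+\ie\sH$ is dense, and {\it standard} if moreover
$\sH\cap\ie\sH=\{0\}$. Standard subspaces carry the part of modular theory
that Algebraic Quantum Field Theory shares with representation theory
(\cite{Lo08,Ne25}). Let $G$ be a connected Lie group, $h\in\g$ an Euler element
and $\tau_h$ the associated involution of $G$. An {\it antiunitary
representation} $(U,\cH)$ of $G_{\tau_h}=G\rtimes\{\mathbf 1,\tau_h\}$ consists
of a continuous unitary representation of $G$ and a conjugation
$J=U(\tau_h)$ with $JU(g)J=U(\tau_h(g))$. It determines the standard subspace
\[ \sV:=\Fix(J\Delta^{1/2}),\quad\text{where}\quad
   \Delta:=\ee^{2\pi\ie\,\partial U(h)}. \]
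One looks for closed real subspaces $\sH(\cO)\subseteq\cH$, one for each open
set $\cO\subseteq G$, subject to four conditions:
\begin{itemize}
\item[(Iso)] {\bf Isotony:} $\sH(\cO_1)\subseteq\sH(\cO_2)$ whenever
  $\cO_1\subseteq\cO_2$.
\item[(Cov)] {\bf Covariance:} $\sH(g\cO)=U(g)\sH(\cO)$ for all $g\in G$.
\item[(RS)] {\bf Reeh--Schlieder property:} $\sH(\cO)$ is cyclic for every
  non-empty $\cO$.
\item[(BW)] {\bf Bisognano--Wichmann property:} $\sH(W)=\sV$ for a connected
  open set $W=\exp(\R h)W$.
\end{itemize}

The main result of Belti\c t\u a and Neeb in \cite{BN25}, their
{\it Construction Theorem} (\cite[\S2.4]{BN25}), produces such nets. Its input
is a crown domain $\Xi\supseteq G$ and a $G$-cyclic real space $\sF$ of
$J$-fixed vectors $v$ whose orbit maps $U^v$ extend holomorphically to $\Xi$,
and for which
\[ \beta^+(v)=\lim_{t\to\pi/2}\ee^{-\ie t\partial U(h)}v \]
exists as a distribution vector. The subspace attached to $\cO$ is generated
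by the vectors $U^{-\infty}(\phi)\beta^+(v)$, where $v\in\sF$ and
$\phi\in C_c^\infty(\cO,\R)$. This generalizes the work of Frahm, Neeb and
\'Olafsson on semisimple groups (\cite{FNO25a}); see also \cite{NO21} for an
earlier construction and \cite{Ne25} for an exposition.

The proof in \cite{BN25}, which follows the method of \cite{FNO25a}, is the
only one we know. For (BW) it passes to the space $\cH^{-\omega}$ of
hyperfunction vectors, determines how $\beta^+$ intertwines the actions of
$\g_\C$, and compares Taylor series of weak-$*$ analytic curves. This yields
\begin{equation}\label{eq:old}
 \beta^+\big(U^v(\exp\ie x)\big)
 =U^{-\omega}\big(\exp(\ie\zeta(x))\big)\beta^+(v),
 \qquad \zeta=\ee^{-\frac{\pi\ie}{2}\ad h}.
\end{equation}
To return to $\cH$, it uses the characterizations of KMS hyperfunction vectors
and KMS distribution vectors from \cite{FNO25a} and \cite{BN24}, linked by a
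Gaussian approximation. For (RS) it uses the boundary continuity of
distribution-valued orbit maps from \cite{FNO25b}.

The purpose of this note is to show that none of this is necessary. The idea
is to continue the elementary relation
\[ U(\exp zh)\,U(g)\,U(\exp(-zh))v=U^v\big(\exp(zh)\,g\exp(-zh)\big),
   \qquad z\in\R, \]
{\it before} any boundary value is taken: first in $z$, for $g$ near the
identity, and then in $g$, for $z$ near $\pi\ie/2$. The right-hand side is
regular at $z=\pi\ie/2$. So we may integrate against a test function and pass
to the limit in $\cH$. For $\Xi\subseteq G_\C$ the result reads
\begin{equation}\label{eq:intro}
 \Delta^{1/4}U^{-\infty}(\phi)\beta^+(v)=\int_G\phi(g)\,U^v(\kappa(g))\,dg,
 \qquad
 \kappa(g)=\exp\big(\tfrac{\pi\ie}{2}h\big)\,g\exp\big(-\tfrac{\pi\ie}{2}h\big),
\end{equation}
for $\phi$ supported in the identity component $W$ of $\kappa^{-1}(\Xi)$. The
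vectors $U^v(\kappa(g))$ are fixed by $J$, which gives
$\sH(W)\subseteq\sV$. They are also total in $\cH$, which gives (RS).

Formula \eqref{eq:intro} is a Hilbert space counterpart of \eqref{eq:old};
what is new is its direct proof and the derivation of both properties from it.
Continuing a boost to imaginary parameters goes back to Bisognano and Wichmann
\cite{BW75}. Propagating orthogonality from a boundary interval is the
classical argument of Reeh and Schlieder \cite{RS61}, used in \cite{BN25} for
distribution vectors. As in \cite{FNO25a,BN25}, the inclusion
$\sH(W)\subseteq\sV$ is upgraded to an equality by \cite[Prop.~3.10]{Lo08}.

\medskip
The {\bf structure of this paper} is the following. Section~\ref{sec:1} recalls
the axioms for crown domains and defines the wedge region $W$.
Section~\ref{sec:2} proves the formula (Proposition~\ref{prop:key}) and deduces
the Construction Theorem (Theorem~\ref{thm:main}). Section~\ref{sec:3} records a
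by-product that needs no crown. Appendix~\ref{app} proves the two known facts
on standard subspaces that we use, so that the proof depends only on textbook
results.

\medskip
\nin{\bf Notation:}
\begin{itemize}
\item Scalar products are linear in the second argument, $\cH^J$ is the real
  space of $J$-fixed vectors, and $dg$ is a left Haar measure.
\item $G^h_e$ is the identity component of the centralizer of $h$ in $G$, and
  $\cS_{\pm r}:=\{z\in\C: |\Im z|<r\}$.
\item $U_h(r):=U(\exp rh)=\ee^{-\ie rA}$, with the selfadjoint operator
  $A:=\ie\,\partial U(h)$. Thus $\Delta^{1/4}=\ee^{\pi A/2}$. Since $J$
  commutes with $U_h$, we have $JAJ=-A$.
\item $\cH_b$ is the space of vectors with bounded spectral support for $A$.
  It is dense, invariant under all $\ee^{zA}$, $z\in\C$, and a core for
  $\Delta^{1/4}$.
\end{itemize}

\section{Crowned Lie groups}\label{sec:1}

We work in the setting of \cite[\S1]{BN25}:
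\begin{itemize}
\item $G$ is a connected Lie group, and the kernel of its universal
  complexification $\eta_G\colon G\to G_\C$ is discrete. The Lie algebra of
  $G_\C$ is then $\g_\C$.
\item $h\in\g$ is an {\it Euler element}: $\ad h\neq0$ and
  $\g=\g_1\oplus\g_0\oplus\g_{-1}$ with $\g_j=\ker(\ad h-j)$. The involution
  $\ee^{\pi\ie\ad h}$ of $\g$ integrates to an automorphism $\tau_h$ of $G$.
  We write $\oline\tau_h$ for the antiholomorphic involution of $G_\C$ with
  $\oline\tau_h\circ\eta_G=\eta_G\circ\tau_h$.
\end{itemize}

\subsection{Crown domains}

\begin{defn} (\cite[\S1.1]{BN25})
Let $\Xi$ be a connected complex manifold in which $G$ lies as a closed totally
real submanifold. Then $\Xi$ is a {\it crown domain}, and $(G,h,\Xi)$ a
{\it crowned Lie group}, if:
\begin{itemize}
\item[(Cr1)] The left translations and $\tau_h$ extend to a continuous action
  of $G_{\tau_h}$ on $\Xi$, in which $G$ acts holomorphically and $\tau_h$ acts
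  by an antiholomorphic involution $\oline\tau_h$.
\item[(Cr2)] For all $p$ in some neighborhood $W^c$ of $e$ in the fixed point
  set $\Xi^{\oline\tau_h}$, the curve $r\mapsto\exp(rh).p$ has a holomorphic
  extension $\alpha^p\colon\cS_{\pm\pi/2}\to\Xi$.
\item[(Cr3)] $\eta_G$ has a holomorphic $G_{\tau_h}$-equivariant extension
  $\eta_\Xi\colon\Xi\to G_\C$, and $\eta_\Xi$ is a covering map onto an open
  set $\Xi_{G_\C}\subseteq G_\C$.
\end{itemize}
\end{defn}

We fix a holomorphic section $\sigma\colon B\to\Xi$ of $\eta_\Xi$ on an open
$e$-neighborhood $B\subseteq\Xi_{G_\C}$, with $\sigma(e)=e$.

\subsection{The wedge region}

For $z\in\C$ we consider the homomorphisms
\[ \kappa_z\colon G\to G_\C,\quad \kappa_z(g):=\exp(zh)\,\eta_G(g)\exp(-zh),
   \qquad\text{and put}\quad \kappa:=\kappa_{\pi\ie/2}. \]
The differential of $\kappa$ is the restriction to $\g$ of
$\zeta^{-1}=\ee^{\frac{\pi\ie}{2}\ad h}$. Its range is
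$\ie\g_1+\g_0+\ie\g_{-1}$, which is fixed pointwise by the differential of
$\oline\tau_h$. As $G$ is connected,
\begin{equation}\label{eq:fixed}
 \oline\tau_h\circ\kappa=\kappa .
\end{equation}

\begin{defn}
The {\it wedge region} $W\subseteq G$ is the connected component of $e$ in the
open set $\kappa^{-1}(\Xi_{G_\C})$.
\end{defn}

The theorem in \cite{BN25} is stated for the regions
\begin{equation}\label{eq:WG}
 W^G:=G^h_e\exp(\ie\zeta(\Omega')),
\end{equation}
where $\Omega'$ is a convex open $0$-neighborhood in $\g_1+\g_{-1}$ such that
$\exp(\ie\Omega')$ lies in $\Xi_{G_\C}$ (and lifts into $W^c$, which we shall
not need). Here $\ie\zeta(x_1+x_{-1})=x_1-x_{-1}$.\footnote{In \cite{BN25},
$W^G$ is treated as an open set. If it is not open, replace it by its interior.
This is again invariant under $\exp(\R h)$, and it contains $e$ by the Inverse
Function Theorem.}

\begin{lem}\label{lem:W}
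We have $G^h_eW=W$ and $W^G\subseteq W$.
\end{lem}

\begin{proof}
On $G^h_e$ the maps $\kappa$ and $\eta_G$ agree, and
$\eta_G(G)\Xi_{G_\C}=\Xi_{G_\C}$. Moreover
$\kappa(\exp\ie\zeta(x))=\exp(\ie x)\in\Xi_{G_\C}$ for $x\in\Omega'$. So
$G^h_eW$ and $W^G$ are connected subsets of $\kappa^{-1}(\Xi_{G_\C})$ that
contain $e$.
\end{proof}

\section{From the crown to the net}\label{sec:2}

In this section $(G,h,\Xi)$ is a crowned Lie group and $(U,\cH)$ is an
antiunitary representation of $G_{\tau_h}$.

\subsection{Analytic and tempered vectors}

Let $\cH^\omega(\Xi)$ be the space of all $v\in\cH$ for which
$U^v(g):=U(g)v$ extends to a holomorphic map $U^v\colon\Xi\to\cH$. For
$v\in\cH^\omega(\Xi)\cap\cH^J$, $g\in G$ and $p\in\Xi$ we have
\begin{equation}\label{eq:equiv}
 U(g)U^v(p)=U^v(g.p)\qquad\text{and}\qquad JU^v(p)=U^v(\oline\tau_h(p)),
\end{equation}
by the identity theorem, since both relations hold for $p\in G$. The map
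$g\mapsto g.p$ is real analytic, being a continuous lift of
$g\mapsto\eta_G(g)\eta_\Xi(p)$. Hence each $U^v(p)$ is an analytic vector for
$G$.

Let $\cH^\infty\subseteq\cH^\infty_{U_h}$ be the spaces of smooth vectors for
$U$ and for $U_h$. Their antiduals are the spaces $\cH^{-\infty}$ and
$\cH^{-\infty}_{U_h}$ of distribution vectors.

\begin{defn} (\cite[\S2.1]{BN25})
A vector $v\in\cH^J$ belongs to $\cH^J_\temp$ if $r\mapsto U_h(r)v$ extends to
a holomorphic map $U^v_h\colon\cS_{\pm\pi/2}\to\cH$ and the vectors
\[ v_t:=U_h^v(-\ie t),\qquad 0\le t<\pi/2, \]
have a weak-$*$ limit $\beta^+(v)\in\cH^{-\infty}_{U_h}\subseteq\cH^{-\infty}$
for $t\to\pi/2$.
\end{defn}

If also $v\in\cH^\omega(\Xi)$, then $U^v_h=U^v\circ\alpha^e$ by (Cr2), so that
{\it each $v_t$ is an analytic vector for $G$}.

For $\phi\in C_c^\infty(G,\R)$ put $U(\phi)=\int_G\phi(g)U(g)\,dg$. The operator
$U^{-\infty}(\phi)\colon\cH^{-\infty}\to\cH$ is the adjoint of the continuous
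map $U(\phi)^*\colon\cH\to\cH^\infty$. Consequently
\begin{equation}\label{eq:weak}
 U^{-\infty}(\phi)\beta^+(v)=\lim_{t\to\pi/2}U(\phi)v_t
 \quad\text{weakly in }\cH .
\end{equation}
For a real subspace $\sF\subseteq\cH^J_\temp$ and $\sE:=\beta^+(\sF)$, the net
in question is
\[ \sH^G_\sE(\cO):=
   \oline{\spann_\R\{U^{-\infty}(\phi)\beta^+(v):
   \phi\in C_c^\infty(\cO,\R),\ v\in\sF\}} . \]
It satisfies (Iso) by definition, and (Cov) because
$U(g)U^{-\infty}(\phi)=U^{-\infty}(\phi(g^{-1}\,\cdot\,))$. We call $\sF$
{\it $G$-cyclic} if $U(G)\sF$ is total in $\cH$.

\subsection{A formula for the boundary values}

\begin{prop}\label{prop:key}
Let $v\in\cH^\omega(\Xi)\cap\cH^J_\temp$, and let $Y$ be a connected open
$e$-neighborhood with compact closure in $W$. Then there is a continuous map
$\Phi\colon Y\to\cH^J$, equal to $U^v\circ\sigma\circ\kappa$ near $e$, such that,
for every $\phi\in C_c^\infty(Y,\R)$, the vector
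$\psi:=U^{-\infty}(\phi)\beta^+(v)$ lies in $\cD(\Delta^{1/4})$ and
\begin{equation}\label{eq:key}
 \Delta^{1/4}\psi=\int_Y\phi(g)\,\Phi(g)\,dg .
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1: Continuation in $z$.}
Choose a connected open $e$-neighborhood $N\subseteq G$ with
$\kappa_z(N)\subseteq B$ for $|z|\le\pi/2$. For $w\in\cH_b$ and $g\in N$ we
claim that
\[ \big\la \ee^{\ie\oline zA}w,\;U(g)\,U_h^v(-z)\big\ra
   =\big\la w,\;U^v(\sigma(\kappa_z(g)))\big\ra
   \quad\text{for}\quad |z|<\pi/2 . \]
Both sides are holomorphic in $z$. For real $z$, uniqueness of lifts on
$[-\frac\pi2,\frac\pi2]\times N$ gives
$\sigma(\kappa_z(g))=\exp(zh)g\exp(-zh)$, so both sides equal
$\la w,U_h(z)U(g)U_h(-z)v\ra$. This proves the claim. For $z=\ie t$ it says
\begin{equation}\label{eq:local}
 \la\ee^{tA}w,U(g)v_t\ra=\la w,U^v(\sigma(\kappa_{\ie t}(g)))\ra
 \quad\text{for}\quad g\in N,\ 0\le t<\pi/2 .
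\end{equation}

\nin{\bf Step 2: Continuation in $g$.}
As $\oline Y\subseteq W$ is compact, there is an interval $I=[t_0,\pi/2]$, with
$0\le t_0<\pi/2$, such that $\kappa_{\ie t}(Y)\subseteq\Xi_{G_\C}$ for $t\in I$.
Let $q\colon(\widetilde Y,\tilde e)\to(Y,e)$ be the universal covering. By
(Cr3), the map $(t,y)\mapsto\kappa_{\ie t}(q(y))$ lifts to a continuous map
\[ I\times\widetilde Y\to\Xi,\quad (t,y)\mapsto p_t(y),
   \qquad\text{with}\quad p_t(\tilde e)=e\ \text{ for all } t\in I . \]
Each $p_t$ is real analytic and equals $\sigma\circ\kappa_{\ie t}\circ q$ near
$\tilde e$. For fixed $t\in I$ with $t<\pi/2$ and $w\in\cH_b$, we obtain
\[ \la\ee^{tA}w,U(q(y))v_t\ra=\la w,U^v(p_t(y))\ra
   \quad\text{for all}\quad y\in\widetilde Y . \]
Indeed, both sides are real analytic in $y$, because $v_t$ is an analytic
vector, and they agree near $\tilde e$ by \eqref{eq:local}.

Since $\cH_b$ is dense, this shows that $U^v(p_t(y))$ depends only on $t$ and
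$q(y)$. By continuity the same is true for $t=\pi/2$. Therefore
$\Phi_t(q(y)):=U^v(p_t(y))$ defines a continuous map $(t,g)\mapsto\Phi_t(g)$ on
$I\times Y$, and
\begin{equation}\label{eq:global}
 \la\ee^{tA}w,U(g)v_t\ra=\la w,\Phi_t(g)\ra
 \quad\text{for}\quad w\in\cH_b,\ g\in Y,\ t_0\le t<\pi/2 .
\end{equation}
Put $\Phi:=\Phi_{\pi/2}$. By \eqref{eq:fixed} and uniqueness of lifts,
$\oline\tau_h\circ p_{\pi/2}=p_{\pi/2}$. So $\Phi(Y)\subseteq\cH^J$ by
\eqref{eq:equiv}.

\smallskip
\nin{\bf Step 3: The limit.}
Let $w\in\cH_b$. We apply \eqref{eq:global} to $\ee^{(\pi/2-t)A}w$ and integrate
against $\phi$:
\[ \la\Delta^{1/4}w,U(\phi)v_t\ra
   =\Big\la\ee^{(\pi/2-t)A}w,\int_Y\phi(g)\Phi_t(g)\,dg\Big\ra . \]
For $t\to\pi/2$, both vectors on the right converge in norm, and
\eqref{eq:weak} applies on the left. Hence
\[ \la\Delta^{1/4}w,\psi\ra=\Big\la w,\int_Y\phi(g)\Phi(g)\,dg\Big\ra . \]
As $\cH_b$ is a core for the selfadjoint operator $\Delta^{1/4}$, it follows
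that $\psi\in\cD(\Delta^{1/4})$ and that \eqref{eq:key} holds.
\end{proof}

If $\Xi\subseteq G_\C$, no lifts are needed and
$\Phi_t=U^v\circ\kappa_{\ie t}$, so that \eqref{eq:key} is \eqref{eq:intro}.

\subsection{The Reeh--Schlieder property}

\begin{prop}\label{prop:RS}
If $\sF\subseteq\cH^\omega(\Xi)\cap\cH^J_\temp$ is $G$-cyclic, then
$\sH^G_\sE$ satisfies {\rm(RS)}.
\end{prop}

\begin{proof}
By (Cov) it suffices to consider open sets $\cO$ containing $e$. Let
$\xi\perp\sH^G_\sE(\cO)$ and $v\in\sF$. Choose $Y\subseteq\cO$ and $\Phi$ as in
Proposition~\ref{prop:key}. Let $\phi\in C_c^\infty(Y,\R)$ and
$\psi=U^{-\infty}(\phi)\beta^+(v)$. Since $\psi\in\cD(\ee^{\pi A/2})$, the
function
\[ z\mapsto\la\xi,\ee^{-\ie zA}\psi\ra \]
is continuous on the strip $0\le\Im z\le\pi/2$ and holomorphic in its interior.
For small real $z$ we have $\exp(zh)\supp\phi\subseteq\cO$, hence
$U_h(z)\psi\in\sH^G_\sE(\cO)$, and the function vanishes there. By Schwarz
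reflection it vanishes identically. At $z=\pi\ie/2$, formula \eqref{eq:key}
gives
\[ \int_Y\phi(g)\la\xi,\Phi(g)\ra\,dg=0 . \]
As $\phi$ was arbitrary, $\xi\perp\Phi(Y)$.

Thus the function $x\mapsto\la\xi,U^v(\sigma(\exp\zeta^{-1}x))\ra$, which is
holomorphic near $0$ in $\g_\C$, vanishes near $0$ in $\g$, hence near $0$ in
$\g_\C$. So $\la\xi,U^v(\cdot)\ra$ vanishes near $e$ in $\Xi$, and therefore on
all of $\Xi\supseteq G$. We conclude that $\xi\perp U(G)\sF$, so that $\xi=0$.
\end{proof}

\subsection{The Bisognano--Wichmann property}

\begin{thm}[Construction Theorem]\label{thm:main}
Let $(G,h,\Xi)$ be a crowned Lie group and $(U,\cH)$ an antiunitary
representation of $G_{\tau_h}$. Let
$\sF\subseteq\cH^J_\temp\cap\cH^\omega(\Xi)$ be a $G$-cyclic real subspace and
$\sE=\beta^+(\sF)$. Then $\sH^G_\sE$ satisfies {\rm(Iso), (Cov), (RS)} and
{\rm(BW)}. More precisely, $\sH^G_\sE(\cO)=\sV$ for every non-empty open set
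$\cO\subseteq W$ with $\exp(\R h)\cO=\cO$. In particular,
\[ \sH^G_\sE(W^G)=\sH^G_\sE(W)=\sV\quad\text{for $W^G$ as in \eqref{eq:WG}}. \]
\end{thm}

\begin{proof}
We already know (Iso), (Cov) and (RS). Let $v\in\sF$ and
$\phi\in C_c^\infty(W,\R)$. Since $W$ is a connected manifold, $\supp\phi$ is
contained in some $Y$ as in Proposition~\ref{prop:key}. As $\phi$ is real, the
right-hand side of \eqref{eq:key} is fixed by $J$. So
$U^{-\infty}(\phi)\beta^+(v)\in\sV$ by Lemma~\ref{lem:std}(a), and thus
$\sH^G_\sE(W)\subseteq\sV$.

For $\cO$ as in the statement, $\sH^G_\sE(\cO)$ is therefore a closed real
subspace of $\sV$. It is $U_h$-invariant by (Cov) and cyclic by (RS), hence
equal to $\sV$ by Lemma~\ref{lem:std}(b). By Lemma~\ref{lem:W}, this applies to
$W$ and to $W^G$.
\end{proof}

\begin{rem}
Axiom (Cr2) was used only for $p=e$. Temperedness was used only through
\eqref{eq:weak}, so it would be enough for $\beta^+(v)$ to exist in
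$\cH^{-\infty}$.
\end{rem}

\section{Perspectives: nets without a crown}\label{sec:3}

Let $\cH^\omega$ be the space of analytic vectors for $G$. It is asked in
\cite[\S6]{BN25} whether a cyclic vector in $\cH^\omega\cap\cH^J_\temp$ always
lies in $\cH^\omega(\Xi)$ for some crown domain $\Xi$. We do not decide this.
However, the proof above shows that such a vector generates a net in any case:
the crown only serves to make the wedge region large.

\begin{cor}
Let $\sF\subseteq\cH^\omega\cap\cH^J_\temp$ be finite-dimensional and
$G$-cyclic, and $\sE=\beta^+(\sF)$. Then $\sH^G_\sE$ satisfies
{\rm(Iso), (Cov), (RS)}, and $\sH^G_\sE(\exp(\R h)N)=\sV$ for some connected
open $e$-neighborhood $N\subseteq G$.
\end{cor}

\begin{proof}
There are $e$-neighborhoods $N_0\subseteq G$ and $B\subseteq G_\C$, with $B$
open, connected and $\oline\tau_h$-invariant, and holomorphic maps
$f_v\colon B\to\cH$ with $f_v(\eta_G(g))=U(g)v$ for $g\in N_0$ and $v\in\sF$.
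The identity theorem gives $Jf_v=f_v\circ\oline\tau_h$. Choose $N$ so small that
$\kappa_z(N)\subseteq B$ for $|z|\le\pi/2$, and
$\exp(zh)N\exp(-zh)\subseteq N_0$ if $z$ is also real.

Step~1 of Proposition~\ref{prop:key}, with $f_v$ in place of $U^v\circ\sigma$,
yields \eqref{eq:global} for $Y=N$ and $\Phi_t=f_v\circ\kappa_{\ie t}$. Step~3
then yields \eqref{eq:key} with $\Phi=f_v\circ\kappa$, which is $\cH^J$-valued
by \eqref{eq:fixed}. In the proof of Proposition~\ref{prop:RS} we now obtain
$\xi\perp U(g)v$ for $g$ near $e$, hence for all $g\in G$ because
$v\in\cH^\omega$. This proves (RS). Lemma~\ref{lem:std}(a) gives
$\sH^G_\sE(N)\subseteq\sV$. A partition of unity, (Cov) and $U_h(\R)\sV=\sV$
extend this inclusion to $\exp(\R h)N$, and Lemma~\ref{lem:std}(b) gives
equality.
\end{proof}

\appendix

\section{Two facts on standard subspaces}\label{app}

Both parts of the next lemma are known; see \cite[Prop.~2.1]{NOO21} for (a) and
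\cite[Prop.~3.10]{Lo08} for (b).

\begin{lem}\label{lem:std}
For $\sV=\Fix(J\Delta^{1/2})$ the following hold:
\begin{itemize}
\item[\rm(a)] If $\psi\in\cD(\Delta^{1/4})$ and $\Delta^{1/4}\psi\in\cH^J$, then
  $\psi\in\sV$.
\item[\rm(b)] If a closed real subspace $\sH\subseteq\sV$ is cyclic and
  $U_h$-invariant, then $\sH=\sV$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The vector $u:=\Delta^{1/4}\psi$ lies in $\cD(\Delta^{-1/4})$. From $u=Ju$
and $\Delta^{1/4}J=J\Delta^{-1/4}$ we get $u\in\cD(\Delta^{1/4})$ and
$\Delta^{1/2}\psi=\Delta^{1/4}u=J\Delta^{-1/4}u=J\psi$.

\nin(b) Let $\xi\in\sV$ be orthogonal to $\sH$ with respect to
$\Re\la\cdot,\cdot\ra$. For $\psi\in\sH$,
\[ \la\xi,\psi\ra+\la\Delta^{1/2}\xi,\Delta^{1/2}\psi\ra
   =\la\xi,\psi\ra+\la J\xi,J\psi\ra=2\Re\la\xi,\psi\ra=0 . \]
Replace $\psi$ by $\ee^{-\ie rA}\psi$, $r\in\R$, and let $P$ be the spectral
measure of $A$. We see that the finite complex measure
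$(1+\ee^{2\pi\lambda})\,d\la\xi,P(\lambda)\psi\ra$ has vanishing Fourier
transform. So this measure is zero, and hence $\la\xi,\psi\ra=0$. As $\sH$ is
cyclic, $\xi=0$.
\end{proof}

\end{document}
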